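# The sharp covering theorem for twisted Alexander polynomials, and two conjectures on two-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubois and Yamaguchi proved that, for certain abelian covers of a 3-manifold, twisted acyclicity passes to the cover and the polynomial of the cover is a product of transforms of the polynomial of the base. We replace their hypothesis by a condition on arbitrary finite covers, and prove it necessary and sufficient for every irreducible or algebraic representation. We also find the exact condition for acyclicity to pass to the cover among links in $S^3$. The new cases lead to proofs, for all two-bridge knots, of the Hirasawa–Murasugi factorization conjecture and the Silver–Williams conjecture.

## 1. Introduction

### Notation

Let $M$ be a compact connected oriented 3-manifold with empty or toroidal boundary. Put $\Gamma=\pi_1M$. Fix an epimorphism $\varphi:\Gamma\to H=\mathbb Z^n$, $n\ge1$, with kernel $\Pi$.

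For $\alpha:\Gamma\to GL_d(\mathbb C)$, acting on row vectors, put $\alpha_t(g)=t^{\varphi(g)}\alpha(g)$. The twisted Alexander polynomial $\Delta_M^\alpha\in\mathbb C(t)$ is the Reidemeister torsion of $C_*(M;\alpha_t)$, and is $0$ if this complex is not acyclic. It is defined up to $\pm\det\alpha_t(g)$, and $\doteq$ means equality up to such factors. We call $\alpha$ *algebraic* if it is defined over $\overline{\mathbb Q}$. We identify $\xi\in(\mathbb C^*)^n$ with the character $g\mapsto\xi^{\varphi(g)}$.

Fix a representation $\rho$ of $\Gamma$ and a finite connected cover $\hat M\to M$, not necessarily regular. Let $\hat\Gamma=\pi_1\hat M$, and let $P$ be the permutation representation on the cosets of $\hat\Gamma$. Let $\rho_i$ be the composition factors of $\rho$, and $\sigma_j$ those of $\rho\otimes P$, with multiplicity.

### Previous results

Dubois and Yamaguchi [DY] assume $\Pi\subset\hat\Gamma$: the cover is abelian and factors through $\varphi$. They prove that $\Delta^\rho_M\ne0$ implies $\Delta^\rho_{\hat M}\neq0$, and that
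$$\Delta^\rho_{\hat M}(t)\doteq\prod_{\xi}\Delta_M^\rho(\xi t),$$
where $\xi$ runs over the characters of the deck group.

For general covers, Shapiro's lemma gives $\Delta^\rho_{\hat M}\doteq\Delta_M^{\rho\otimes P}$ (see [FV]). This involves new representations, so it gives neither non-vanishing nor a formula in terms of $\Delta_M^\rho$. The strongest further results I know are the following.

- Friedl and Powell [FP] proved an injectivity theorem, which yields acyclicity, when the image of $\Pi$ is a finite $p$-group.
- Ishikawa, Morifuji and Suzuki [IMS1] treated knots with $\rho$ trivial. For a finite group $G$ of weight one, some $G$-cover of some knot exterior has vanishing polynomial if and only if $[G,G]$ is not a $p$-group. In [IMS2] they obtain vanishing for each faithful irreducible representation of such a $G$.
- Boden and Friedl [BF] gave an example showing that $\Delta^{\alpha\otimes\beta}$ is not determined by $\Delta^\alpha$ and $\Delta^\beta$.

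### New results

A *manifold over $M$* is a 3-manifold $N$ of the same kind with a $\pi_1$-surjective map $q:N\to M$. We pull back $\varphi$, all representations, and the cover, obtaining $\hat N\to N$. The hypothesis of [DY] is inherited by every such $N$. We determine the weakest hypothesis of this kind.

Write $\alpha^{(1)}=\alpha$ and $\alpha^{(-1)}=\alpha^*$ for the dual. Call irreducible representations $\alpha,\beta$ **related** if
$$\beta\cong\gamma(\alpha^{(e)})\otimes\xi\qquad\text{for some }\gamma\in\operatorname{Aut}\mathbb C,\ e=\pm1,\ \xi\in(\mathbb C^*)^n.$$
Field automorphisms act on matrix entries and on coefficients of rational functions.

**Theorem 1.** *Assume $\Delta_M^\rho\neq0$, and consider the following conditions.*

- **(A)** *Every $\sigma_j$ is related to some $\rho_i$.*
- **(B)** *For every $N$ over $M$, $\Delta^\rho_N\ne0$ implies $\Delta^\rho_{\hat N}\ne0$.*
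- **(C)** *$\Delta^\rho_{\hat M}\ne0$, and for $N$ over $M$ the polynomials $\Delta_N^{\rho_i}$ determine $\Delta^\rho_{\hat N}$ up to a unit of $\mathbb C[H]$.*

1. *Suppose (A) holds, say $\sigma_j\cong\gamma_j(\rho_{i_j}^{(e_j)})\otimes\xi_j$. Then (B) and (C) hold, and for every $N$ over $M$,*
$$\Delta^\rho_{\hat N}(t)\doteq\prod_j\big(\gamma_j\Delta_N^{\rho_{i_j}}\big)\big((\xi_jt)^{e_j}\big).\tag{1}$$
2. *If $\rho$ is irreducible or algebraic, then (A), (B) and (C) are equivalent.*
3. *Suppose $\rho$ is irreducible or algebraic, (A) fails, and $\Delta^\rho_{\hat M}\ne0$. Then there are degree-one homology equivalences $N_k\to M$, $k\geq1$, with $\Delta^{\rho_i}_{N_k}\doteq\Delta_M^{\rho_i}$ for all $i$, such that the $\Delta^\rho_{\hat N_k}$ are pairwise distinct modulo units. If $M$ is a link exterior in $S^3$, so are the $N_k$.*

The theorem of [DY] is the case $\rho\otimes P=\bigoplus\rho\otimes\xi$ of part 1. That part is a short consequence of standard properties of torsion. The substance of Theorem 1 is the converse.

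For trivial $\rho$, condition (A) is exactly $\Pi\subset\hat\Gamma$. In general it is weaker. For example, it holds for any regular cover if $\rho$ is induced from $\hat\Gamma$, since then $\rho\otimes P$ is a multiple of $\rho$. For the hyperbolic torsion polynomial it becomes arithmetic.

**Corollary 2.** *Let $M$ be hyperbolic of finite volume, and let $\rho$ be an $SL_2(\mathbb C)$-lift of the holonomy. Then (A) holds if and only if $\hat\Gamma$ contains every $g\in\Pi$ whose trace lies in the invariant trace field.*

By part 3, the criterion for a formula is unchanged if we allow only links in $S^3$. The criterion for non-vanishing does change. Call an algebraic representation $\sigma$ **$p$-unipotent** if there is an embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$ under which every eigenvalue $\lambda$ of every $\sigma(g)$, $g\in\Pi$, satisfies $|\lambda-1|_p<1$.

**Theorem 3.** *Let $\rho$ be algebraic, with $\Delta^\rho_{\hat M}\ne0$. The implication in (B) holds for all $N$ over $M$ such that $q$ is an integral homology isomorphism if and only if each $\sigma_j$ is related to some $\rho_i$ or is $p$-unipotent for some prime $p=p_j$. If $M$ is a link exterior in $S^3$, the same criterion holds with $N$ further restricted to link exteriors in $S^3$.*

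This extends the criterion of [IMS1] from knots and trivial $\rho$ to all $M$ and all algebraic $\rho$, including those with infinite image.

### Two conjectures

Let $K$ be a knot with exterior $E$ and Alexander polynomial $\Delta_K$. Let $p=2\ell+1$ be prime, and let $D_p\subset GL_p(\mathbb Z)$ be the dihedral permutation group. Hirasawa and Murasugi [HM1, Conjecture B] conjectured the statement below for all knots. It was verified for certain two-bridge families in [HM1, HS]. Boden and Friedl [BF] proved its mod $p$ consequence, disproved the factorization for general knots, and left the two-bridge case open.

**Theorem 4.** *For every two-bridge knot $K$ and every epimorphism $\psi:\pi_1E\to D_p$, there is $f\in\mathbb Z[t^{\pm1}]$ with*
$$\Delta_E^{\psi}\doteq\frac{\Delta_K(t)}{1-t}f(t)f(-t),\qquad f(t)\equiv\Big(\frac{\Delta_K(t)}{1+t}\Big)^{\ell}\pmod p.$$

The non-abelian parabolic $SL_2(\mathbb C)$-representations $\rho_z$ of a two-bridge knot correspond to the roots $z$ of its Riley polynomial. Let $\mathcal O$ be the ring of integers of $\mathbb Q(z)$ and $d=[\mathbb Q(z):\mathbb Q]$. The *total* polynomial $D(t)$ is the product of the $d$ conjugates of $\Delta=\Delta_E^{\rho_z}$.

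**Theorem 5.** *For every two-bridge knot and every root $z$, we have $\Delta(1)\mathcal O=2\mathcal O$ and $\Delta(-1)\mathcal O=2\mathfrak a^2$ for an ideal $\mathfrak a$ prime to $2$. Hence $|D(1)|=2^d$, and $|D(-1)|$ is $2^d$ times an odd square.*

This proves the conjecture of Silver and Williams [SW] on $D(\pm1)$. Hirasawa and Murasugi [HM2, §10] proved it for two-bridge knots whose groups map onto $\mathbb Z/2*\mathbb Z/p$. Torsions at these representations are also computed in [MY], and I claim novelty only for the value at $-1$.

## 2. The formula

We use multiplicativity of torsion in exact sequences and the fact that an acyclic torus has torsion $\doteq1$. We also use Milnor duality [Mi, FKK]: $\tau(N;\beta)\doteq\tau(N,\partial N;\beta^*)$ for an acyclic representation $\beta$ over a field.

**Lemma 6.** *Let $N$ be a manifold over $M$.*

1. *$\Delta_N^\alpha\neq0$ if and only if $H_1(N;\alpha_t)=0$.*
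2. *$\Delta_N^\alpha\doteq\prod\Delta_N^{\alpha_k}$, where the $\alpha_k$ are the composition factors of $\alpha$.*
3. *$\Delta_N^{\gamma(\alpha^{(e)})\otimes\xi}(t)\doteq(\gamma\Delta_N^\alpha)((\xi t)^e)$.*
4. *$\Delta^\rho_{\hat N}\doteq\prod_j\Delta_N^{\sigma_j}$.*

*These identities include the cases where a side vanishes.*

*Proof.* (1) If $\varphi(g)\ne0$, then $\alpha_t(g)-1$ is invertible. So $H_0=H_3=0$. Now use $\chi(N)=0$.

(2) Let $0\to\alpha'\to\alpha\to\alpha''\to0$ be exact. Since $H_0(N;\alpha'_t)=0$, the map $H_1(N;\alpha_t)\to H_1(N;\alpha''_t)$ is onto. So if $\alpha_t$ is acyclic, then so is $\alpha''_t$, and hence so is $\alpha'_t$. The converse is clear. Apply multiplicativity.

(3) Applying $\gamma$ and twisting by $\xi$ both amount to applying an automorphism of $\mathbb C(t)$. For duals, suppose $\alpha_t$ is acyclic and put $\beta=(\alpha_t)^*=(\alpha^*)_{t^{-1}}$. Poincaré duality gives $H_*(N,\partial N;\beta)=0$. Thus $H_0(\partial N;\beta)=H_0(N;\beta)=0$. A local system on a torus with $H_0=0$ is acyclic, as one sees from its generalized weight spaces. So $\beta$ is acyclic on $\partial N$ and on $N$, and Milnor duality gives $\Delta_N^{\alpha^*}(t^{-1})\doteq\Delta_N^\alpha(t)$. The argument is symmetric in $\alpha$ and $\alpha^*$.

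(4) By Shapiro's lemma, $C_*(\hat N;\rho_t)$ is the based complex of $N$ with coefficients $\operatorname{Ind}\operatorname{Res}\rho_t\cong(\rho\otimes P)_t$. The basis of the coefficient module is irrelevant because $\chi(N)=0$. Apply (2). ∎

Part 1 of Theorem 1 follows at once.

*Remark.* If every $e_j=1$, orientability is not needed, and (1) is exact when the cells of $\hat N$ are the lifts of those of $N$, ordered cell by cell. Indeed, the sign in Lemma 6(2) depends only on the ranks and the numbers of cells, and testing on complexes $C\otimes\mathbb C^k$ shows that it is $+1$. So the sign refinement of [DY] is retained.

*Proof of Corollary 2.* The invariant trace field is $k=\mathbb Q((\operatorname{tr}\rho(g))^2:g\in\Gamma)$. No trace vanishes, since there are no elliptic elements.

If $\gamma$ fixes $k$, then $\rho$ and $\gamma\rho$ are irreducible with the same squared traces, so they are conjugate in $PSL_2(\mathbb C)$. Hence $\gamma\rho\cong\rho\otimes\chi_\gamma$, where
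$$\chi_\gamma(g)=\gamma(\operatorname{tr}\rho(g))/\operatorname{tr}\rho(g)\in\{\pm1\}.$$
The characters $\chi_\gamma$ form a finite group with common kernel $\Gamma_0=\{g:\operatorname{tr}\rho(g)\in k\}$. So the products $\chi_\gamma\xi$ are exactly the characters of the abelian group $\Gamma/(\Gamma_0\cap\Pi)$.

The representation $\rho$ is self-dual, and is irreducible on every finite-index subgroup. So the $\sigma_j$ are the representations $\rho\otimes\chi$, with $\chi$ an irreducible summand of $P$. Suppose $\rho\otimes\chi\cong\gamma\rho\otimes\xi$. Then $\dim\chi=1$, and determinants give $(\chi/\xi)^2=1$. Hence $\gamma$ fixes $k$ and $\chi=\chi_\gamma\xi$. Thus (A) holds exactly when $\Gamma_0\cap\Pi$ acts trivially on $P$. ∎

## 3. Separating unrelated representations

For a representation $\alpha$, let $I_\alpha$ be the kernel of $\alpha_t:\mathbb Q\Gamma\to M_d(\mathbb C(t))$. It is homogeneous for the $H$-grading given by $\varphi$. Let $k_\alpha$ be the field generated by the traces of the matrices $\alpha_t(g)$, and put $\delta(\alpha)=\operatorname{trdeg}_{\mathbb Q}k_\alpha$.

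We use two theorems on a finitely generated prime $\mathbb Q$-algebra $A$ satisfying a polynomial identity [MR, §§13.6, 13.10]. Let $k$ be the fraction field of its centre.

- (Posner.) The central localization $Ak$ is a finite-dimensional central simple $k$-algebra.
- The maximal length of a chain of prime ideals of $A$ is $\operatorname{trdeg}_{\mathbb Q}k$.

**Lemma 7.** *Let $\alpha,\beta$ be irreducible, with $\delta(\alpha)=\delta(\beta)$ and $I_\alpha\subset I_\beta$. Then $\beta\cong\gamma\alpha\otimes\xi$ for some $\gamma$ and $\xi$.*

*Proof.* By Burnside's theorem, $A_\alpha=\alpha_t(\mathbb Q\Gamma)$ spans $M_d(\mathbb C(t))$. So $A_\alpha$ is prime, satisfies a polynomial identity, and has scalar centre. Let $k$ be the fraction field of this centre.

The surjection $A_\alpha k\otimes_k\mathbb C(t)\to M_d(\mathbb C(t))$ has simple source, so it is an isomorphism. Thus the reduced trace of $A_\alpha k$ is the matrix trace, and $k=k_\alpha$. The same holds for $\beta$.

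A proper prime quotient of $A_\alpha$ has shorter chains of primes. Since $\delta(\alpha)=\delta(\beta)$, we get $I_\alpha=I_\beta$. The resulting isomorphism $A_\alpha\cong A_\beta$ extends to the central localizations and preserves reduced traces. It therefore gives a field isomorphism $\theta:k_\alpha\to k_\beta$ with
$$\theta\big(t^{\varphi(g)}\operatorname{tr}\alpha(g)\big)=t^{\varphi(g)}\operatorname{tr}\beta(g)\qquad(g\in\Gamma).$$

These traces generate graded subrings of $\mathbb C[H]$, and $\theta$ preserves degrees. Let $U$ be the group of quotients of nonzero homogeneous elements of the subring for $\alpha$. Its elements of degree zero, together with $0$, form a countable subfield of $\mathbb C$. Extend the restriction of $\theta$ to this subfield to some $\gamma\in\operatorname{Aut}\mathbb C$.

For $u=ct^h\in U$, write $\theta(u)=c't^h$. The homomorphism $u\mapsto c'/\gamma(c)$ is trivial in degree zero. So it factors through a subgroup of $H$, and extends to a character $\xi$ of $H$. Then $\operatorname{tr}\beta(g)=\xi^{\varphi(g)}\gamma(\operatorname{tr}\alpha(g))$ for all $g$. Irreducible representations with the same character are isomorphic. ∎

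**Lemma 8.** *Let $\rho$ be irreducible or algebraic, and let $\sigma=\sigma_j$ be related to no $\rho_i$. Put $\mu=\rho\oplus\rho^*$.*

1. *There is $y\in\mathbb Z\Gamma$ with $\sigma_t(y)=0$ and $\mu_t(y)$ invertible.*
2. *There is a homogeneous $y\in\mathbb Z\Gamma$ of nonzero degree with $\mu_t(y)=0$ and $\operatorname{tr}\sigma(y)\ne0$.*

*Proof.* Let $\mu_k$ be the composition factors of $\mu$. We claim that $\delta(\mu_k)=\delta(\sigma)$.

The number $\delta(\alpha)$ is also the transcendence degree of the field generated by all eigenvalues of the $\alpha_t(g)$. So it is unchanged by dualizing or by restricting to a finite-index subgroup. For algebraic representations it equals $n$. If $\rho$ is irreducible, let $\Gamma'$ be the normal core of $\hat\Gamma$. The restrictions of $\sigma$ and $\rho$ to $\Gamma'$ share a constituent. By Clifford's theorem they have the same set of constituents. This proves the claim.

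By Lemma 7, neither of $I_\sigma$ and $I_{\mu_k}$ contains the other.

(1) The $\mathbb C(t)$-span of $(\mu_k)_t(I_\sigma)$ is a nonzero ideal of a matrix algebra, hence the whole algebra. So $\det(\mu_k)_t$ is a nonzero polynomial function on the $\mathbb Q$-vector space $I_\sigma$. The product of these finitely many functions is nonzero too. Choose a point where it does not vanish, and clear denominators.

(2) A product of the ideals $I_{\mu_k}$ lies in $I_\mu$. Since $I_\sigma$ is prime, $I_\mu\not\subset I_\sigma$. Thus $\sigma_t(I_\mu)$ spans the matrix algebra, and some homogeneous $y_0\in I_\mu\cap\mathbb Z\Gamma$ has $\operatorname{tr}\sigma(y_0)\ne0$.

Choose $g$ with $\varphi(g)\ne0$. The sequence $\operatorname{tr}\sigma(y_0g^m)$ satisfies the recurrence given by the characteristic polynomial of the invertible matrix $\sigma(g)$. It is therefore nonzero for infinitely many $m$. Take $y=y_0g^m$ for such an $m$, with nonzero degree. ∎

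## 4. Realization, and the proof of Theorem 1

The following construction is in the tradition of the Fox–Milnor norm formula and Levine's surgery method [Le]. Let $\varepsilon:\mathbb Z\Gamma\to\mathbb Z$ be the augmentation.

**Lemma 9.** *Let $X$ be an $r\times r$ matrix over $\mathbb Z\Gamma$, and put $D^\alpha(t)=\det\alpha_t(X)$. There is a manifold $N$ over $M$, with $q$ of degree one, such that for every $\alpha$,*
$$\Delta_N^\alpha(t)\doteq\Delta_M^\alpha(t)\,D^\alpha(t)\,D^{\alpha^*}(t^{-1}).\tag{2}$$
*If $\varepsilon(X)$ is the identity, $q$ is a homology isomorphism. If in addition $M$ is a link exterior in $S^3$, then $N$ can be chosen to be one.*

*Proof.* Attach $r$ one-handles to the top of $M\times[0,1]$. The new top is $M'=M\#r(S^1\times S^2)$, with group $\Gamma*\langle u_1,\dots,u_r\rangle$. Write each $X_{ij}$ as a sum of terms $\pm g$. Let $w_i$ be a product of elements $gu_j^{\pm1}g^{-1}$, one for each term of each $X_{ij}$. Attach two-handles along disjoint framed knots representing the $w_i$. Call the resulting cobordism $W$ and its top $N$.

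Killing the $u_j$ kills the $w_i$, so there is a retraction $W\to M$. Its restriction $q:N\to M$ has degree one. Viewed from $N$, the cobordism has only two- and three-handles, so $\pi_1N\to\pi_1W$ is onto.

With $\mathbb Z\Gamma$ coefficients, Fox calculus shows that $C_*(W,M)$ is the matrix $X$ in degrees $2,1$. The dual handle complex $C_*(W,N)$ is $\pm\overline X^{\,T}$ in degrees $3,2$, where $\bar g=g^{-1}$. Also $\det\alpha_t(\overline X^{\,T})=D^{\alpha^*}(t^{-1})$. If the right side of (2) is nonzero, multiplicativity gives
$$\Delta_M^\alpha D^\alpha(t)\doteq\tau(W;\alpha_t)\doteq\Delta_N^\alpha/D^{\alpha^*}(t^{-1}).$$

If $\Delta_M^\alpha D^\alpha=0$, then $H_1(W;\alpha_t)=H_1(M;\alpha_t)\oplus H_1(W,M;\alpha_t)$ is nonzero. It is a quotient of $H_1(N;\alpha_t)$, so $\Delta_N^\alpha=0$. If $D^{\alpha^*}=0$, apply this to $\alpha^*$ and use Lemma 6(3). This proves (2).

If $\varepsilon(X)=1$, both relative complexes are acyclic over $\mathbb Z$, so $q$ is a homology isomorphism. The entries of $X-1$ are then sums of terms $\pm(g-1)$, and we may take
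$$w_i=u_i\prod(gu_jg^{-1}u_j^{-1})^{\pm1}.$$

Suppose $M$ is the exterior of $L\subset S^3$, and fill $L$ back in. Then $w_i$ becomes $u_i$. So the attaching link is homotopic in $\#r(S^1\times S^2)$ to the standard link of circles $S^1\times\mathrm{pt}$. Crossing changes make it isotopic to that link. They can be made along arcs disjoint from $L$, so they preserve the homotopy classes in $M'$. The handles now cancel in the filled cobordism. Hence $N$ is a link exterior in $S^3$. ∎

*Proof of Theorem 1, parts 2 and 3.* Suppose $\sigma=\sigma_j$ is related to no $\rho_i$.

Apply Lemma 9 to $X=(y)$, with $y$ from Lemma 8(1). Then $\Delta_N^\rho\ne0$ and $\Delta_N^\sigma=0$. By Lemma 6(4), $\Delta^\rho_{\hat N}=0$. So (B) fails.

If $\Delta^\rho_{\hat M}=0$, then (C) fails. Otherwise take $y$ from Lemma 8(2), of degree $h\ne0$. Choose $g$ with $\varphi(g)=h$, and put $x=1+y(1-g)$. Then $\varepsilon(x)=1$ and $\mu_t(x)=1$. Let $N_k$ be given by Lemma 9 for $X=(x^k)$. By (2), $\Delta^{\rho_i}_{N_k}\doteq\Delta_M^{\rho_i}$ for all $i$.

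For any $\alpha$, the determinant $\det\alpha_t(x)$ is a polynomial in $t^h$ of the form
$$1+\operatorname{tr}\alpha(y)\,t^h+(\text{higher powers of }t^h).$$
It is never zero, and for $\alpha=\sigma$ it is not a unit. By (2) and Lemma 6(4),
$$\Delta^\rho_{\hat N_k}\doteq\Delta^\rho_{\hat M}\,S^k$$
for a fixed nonzero non-unit $S\in\mathbb C[H]$. This proves part 3, and shows that (C) fails. ∎

## 5. Proof of Theorem 3

**Lemma 10.** *Let $\sigma$ be irreducible and $p$-unipotent. If $q:N\to M$ is a homology isomorphism, then $H_*(N;\sigma_t)\cong H_*(M;\sigma_t)$.*

*Proof.* Regard $\sigma$ as defined over a finite extension of $\mathbb Q_p$. We first show that a twist of $\sigma$ preserves a lattice.

The restriction $\sigma|_\Pi$ is semisimple, so the trace form is nondegenerate on the algebra it spans. Its traces are integral, so $\sigma(\Pi)$ is bounded.

Choose finitely many $g_i$ whose images span the matrix algebra. All conjugates of $g_i$ lie in $g_i\Pi$. Hence the conjugation action of $\Gamma$ on the matrix algebra is bounded. In other words, $\|\sigma(g)\|\,\|\sigma(g)^{-1}\|$ is bounded on $\Gamma$.

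The homomorphism $|\det\sigma|_p$ is trivial on $\Pi$. After enlarging the field and twisting by a character of $H$, we may assume it is trivial. This does not affect the assertion. Now $\|\sigma(g)^{-1}\|\ge1$, so $\sigma(\Gamma)$ is bounded and preserves a lattice.

In the reduction $\bar\sigma$, the image of $\Pi$ is a finite normal $p$-subgroup. So the composition factors of $\bar\sigma$ over $\overline{\mathbb F}_p$ are characters of $H$.

We finish by reduction mod $p$, in the spirit of [FP]. Let $C$ be the mapping cone of $q$ over $\mathbb Z\Gamma$. It is a finite free complex, acyclic with trivial $\overline{\mathbb F}_p$ coefficients. Matrix ranks can only drop under specialization, so $C$ is acyclic over $\overline{\mathbb F}_p(t)$. It remains so after twisting by any character of $H$. Hence it is acyclic for $\bar\sigma_t$, and, by specialization again, for $\sigma_t$. ∎

**Lemma 11.** *Let $\sigma$ be irreducible and algebraic, and not $p$-unipotent for any $p$. Then there is a square matrix $X_0$ over $\mathbb Z\Pi$ with $\varepsilon(X_0)=1$ and $\det\sigma(X_0)=0$.*

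*Proof.* Realize $\sigma$ on a vector space $V$ over a number field $F$. The coinvariants $V_\Pi$ are a proper $\Gamma$-quotient of $V$, so $V_\Pi=0$.

Let $\mathfrak J$ be the augmentation ideal of $\mathbb Z\Pi$. Choose a finitely generated $\mathbb Z\Pi$-submodule $L_0$ spanning $V$ over $\mathbb Q$, and put $L_k=L_0\mathfrak J^k$.

Each $L_k$ is finitely generated and spans $V$. Indeed, suppose this holds for $L_k$. Then $L_k/L_{k+1}$ is a finitely generated abelian group with rationalization $V_\Pi=0$, so it has finite order $c_k$. The group $L_k/c_kL_k$ is finite, since $L_k$ is torsion-free of finite rank. As $c_kL_k\subset L_{k+1}\subset L_k$, the claim holds for $L_{k+1}$.

Suppose the chain $L_k$ does not stabilize. The group $L_0/L_k$ is killed by $c_0^k$. So for some prime $p\mid c_0$, its $p$-primary parts $A_k$ have unbounded order. Each $A_k$ is generated by at most $\dim_{\mathbb Q}V$ elements. Thus $A=\varprojlim A_k$ is an infinite finitely generated $\mathbb Z_p$-module.

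The map $L_0\otimes\mathbb Z_p\to A$ has dense image, so it is onto. Hence $A[1/p]$ is a nonzero $\Pi$-quotient of $V\otimes_{\mathbb Q}\mathbb Q_p$. For $g\in\Pi$, the operator $(g-1)^k$ kills $A_k$. So all eigenvalues $\lambda$ of $g$ on $A[1/p]$ satisfy $|\lambda-1|_p<1$.

Now $V\otimes_{\mathbb Q}\overline{\mathbb Q}_p=\bigoplus_\iota\iota(\sigma)$, summed over the embeddings $\iota$ of $F$. So some constituent of some $\iota(\sigma)|_\Pi$ has this eigenvalue property. By Clifford's theorem all constituents of $\iota(\sigma)|_\Pi$ are $\Gamma$-conjugate. Thus $\sigma$ is $p$-unipotent, a contradiction.

Therefore some $L=L_k$ satisfies $L=L\mathfrak J$. For generators $v_1,\dots,v_r$ of $L$, write $v_j=\sum_iv_iY_{ij}$ with $Y_{ij}\in\mathfrak J$. Put $X_0=1-Y$. Then $\sigma(X_0)$ kills the nonzero vector $(v_1,\dots,v_r)$. ∎

*Proof of Theorem 3.* By Lemma 6(4), all $\Delta_M^{\sigma_j}$ are nonzero. So is $\Delta_M^\rho$, since $\rho$ is a summand of $\rho\otimes P$.

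Assume the criterion holds, $q$ is a homology isomorphism, and $\Delta_N^\rho\ne0$. Each $\Delta_N^{\sigma_j}$ is nonzero, by Lemma 6 or Lemma 10. Hence $\Delta^\rho_{\hat N}\ne0$.

Conversely, let $\sigma=\sigma_j$ violate the criterion. Take $X_0$ from Lemma 11, $y$ from Lemma 8(1), and $g$ with $\varphi(g)\ne0$. For $c\in\mathbb Z$ put
$$X=X_0+c\,y(1-g)\cdot 1_r .$$
Then $\varepsilon(X)=1$, and $\sigma_t(X)=\sigma(X_0)$ is singular. The determinant of $\mu_t(X)$ is a polynomial in $c$ with leading coefficient $\det\mu_t(y(1-g))^r\neq0$. Choose $c$ that is not a root.

Lemma 9 gives a homology equivalence $N\to M$ with $\Delta_N^\rho\ne0$ and $\Delta_N^\sigma=0$, so $\Delta^\rho_{\hat N}=0$. We may take $N$ to be a link exterior if $M$ is one. ∎

For trivial $\rho$ and a $G$-cover of a knot exterior, the criterion says that every irreducible representation of $G$ maps $[G,G]$ to a group of prime-power order. Then $[G,G]$ is nilpotent. If two primes divided its order, an irreducible representation lying over a character of $[G,G]$ whose order is their product would violate the criterion. So we recover the condition of [IMS1].

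## 6. Two-bridge knots

Let $K$ be a two-bridge knot. The group $\pi=\pi_1E$ has a one-relator presentation on the meridians $a,b$ of the upper bridges.

We recall the classical symmetries of $K$. The Klein four-group of half-turns of the four-punctured bridge sphere preserves every slope, so it extends over both rational tangles. It fixes the centre of the upper ball, which we take as base point.

- One half-turn $\kappa$ reverses each upper bridge. It sends $a\mapsto a^{-1}$ and $b\mapsto b^{-1}$.
- Another half-turn $s$ exchanges the two upper bridges and the two lower bridges. Its axis $A$ misses $K$, and it exchanges $a$ and $b$. The quotient knot $\bar K$ has one bridge, so it is trivial.

### Proof of Theorem 4

We pass to the quotient link, as in the theory of periodic knots [HLN]. We use the Torres formula: gluing in a solid torus with core $c$, where $\varphi(c)\ne0$, divides the torsion by $\det(\alpha_t(c)-1)$.

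**Step 1: the cover satisfies (A).** Let $\hat M$ be the exterior of $K\cup A$, and let $M=\hat M/s$ be the exterior of $\bar K\cup\bar A$. Put
$$\varphi=\operatorname{lk}(\cdot,\bar K),\qquad\chi=(-1)^{\operatorname{lk}(\cdot,\bar A)}.$$
Then $P=1\oplus\chi$, and $\varphi$ restricts to $\operatorname{lk}(\cdot,K)$. The number $\lambda=\operatorname{lk}(\bar A,\bar K)$ is odd, because $K$ is connected. This cover does not factor through $\varphi$, so it does not satisfy the hypothesis of [DY].

The elements $\psi(a)$ and $\psi(b)$ are reflections. Since $p$ is odd, conjugation by some reflection $r$ exchanges them. So $\psi$ extends to the orbifold group $\pi\rtimes\langle s\rangle$ by $\psi(s)=r$, and hence is defined on $\Gamma=\pi_1M$.

Let $\rho$ be the resulting representation on the sum-zero sublattice of $\mathbb Z^p$. Over $\mathbb Q$ we have $\psi\cong1\oplus\rho$, so
$$\Delta_E^\psi\doteq\frac{\Delta_K(t)}{1-t}\,\Delta_E^\rho.$$
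The complex constituents of $\rho$ are the two-dimensional representations of $D_p$. Each is unchanged by tensoring with the sign character $\eta$ of $D_p$. Evaluating on both meridians gives $\eta\circ\psi=\chi\cdot(-1)^\varphi$. Hence $\rho_i\otimes\chi\cong\rho_i\otimes(-1)^\varphi$, and Lemma 6 gives formula (1) in the form
$$\Delta^\rho_{\hat M}(t)\doteq F(t)F(-t),\qquad F=\Delta_M^\rho.\tag{3}$$

**Step 2: filling in the axis.** Let $T\subset\partial M$ be the torus around $\bar A$, with meridian $m$ and longitude $m'$. We have $\psi(m)=r$, $\varphi(m')=\lambda$ and $\chi(m')=1$. So $\psi(m')$ is a reflection commuting with $r$, and therefore equals $r$.

The eigenvalues $\pm1$ of $\rho(r)$ each have multiplicity $\ell$, and $m'$ lifts to a longitude of $A$. The Torres formula gives
$$\Delta^\rho_{\hat M}\doteq(1-t^\lambda)^\ell(1+t^\lambda)^\ell\,\Delta_E^\rho.\tag{4}$$

The pair $(M,T)$ has a handle decomposition with equally many one- and two-handles and no others. Let $B$ be its square boundary matrix over $\mathbb Z\Gamma$. Since $\lambda\neq0$, the torus $T$ is acyclic, so $\Delta_M^\alpha\doteq\det\alpha_t(B)$ for every $\alpha$. In particular we may take $F=\det\rho_t(B)\in\mathbb Z[t^{\pm1}]$.

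Take $\rho_t$-twisted homology over $\Lambda=\mathbb Q[t^{\pm1}]$. Then $H_0(M)=0$, because $\rho_t(ab^{-1})-1$ is an invertible rational matrix. So $H_1(M,T)=\operatorname{coker}\rho_t(B)$ maps onto $H_0(T)\cong(\Lambda/(1-t^\lambda))^\ell$. By Gauss's lemma,
$$F=(1-t^\lambda)^\ell F_0,\qquad F_0\in\mathbb Z[t^{\pm1}].$$
Since $\lambda$ is odd, (3) and (4) give $\Delta_E^\rho\doteq F_0(t)F_0(-t)$.

**Step 3: the congruence.** As in [BF], reduce modulo $p$. The rotations form a normal $p$-subgroup, so the composition factors of $\rho$ mod $p$ are $1$ and $\eta$. The eigenvalues of $r$ show that each occurs $\ell$ times. Put $d_1=\det1_t(B)$ and $d_\chi=\det\chi_t(B)$. Then
$$F(t)\equiv d_1(t)^\ell\,d_\chi(-t)^\ell\pmod p.$$
The Torres formula for the unknot $\bar K$ and for $K$ gives
$$d_1\doteq\frac{1-t^\lambda}{1-t},\qquad d_1d_\chi\doteq\Delta^1_{\hat M}\doteq\frac{(1-t^\lambda)\Delta_K(t)}{1-t}.$$
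So $d_\chi\doteq\Delta_K$, and $F_0(-t)\equiv\pm t^k(\Delta_K(t)/(1+t))^\ell$ for some $k$. Take $f(t)=\pm t^{-k}F_0(-t)$. ∎

### Proof of Theorem 5

Here the symmetry is duality. The representation extends over $\kappa$ with determinant $-1$, and its two extensions are dual to each other. Since $\kappa$ has fixed points and $t$ is specialized, we argue directly on homology.

By Riley [Ri], we may take
$$\rho(a)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\rho(b)=\begin{pmatrix}1&0\\z&1\end{pmatrix},$$
where $z$ is a unit of $\mathcal O$. The longitude commuting with $a$ maps to a matrix $\begin{pmatrix}-1&*\\0&-1\end{pmatrix}$. The matrix $J=\operatorname{diag}(1,-1)$ satisfies $J\rho(g)J=\rho(\kappa g)$.

Use the generators $a$ and $c=ab^{-1}$. Since $\det(\rho_t(c)-1)=z$ is a unit, the cell $c$ cancels the vertex in the twisted complex over $\mathcal O[t^{\pm1}]$. What remains is a $2\times2$ matrix $Q(t)$ in degrees $2,1$, and $\Delta=z^{-1}\det Q$.

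Let $V_\pm=\mathcal O^2$ with the action $\rho\otimes(\pm1)^\varphi$. These modules are self-dual. It follows that $H_0(E;V_\pm)=0$, and that both $H_1(E;V_\pm)$ and $H^2(E;V_\pm)$ have zeroth Fitting ideal $(\Delta(\pm1))$.

**The value at $1$.** The chain $v\otimes a+v'\otimes b$ has boundary $(zv'_2,v_1)$. So it is a cycle only if both terms are cycles. Hence $H_1(E;V_+)$ is the sum of the images of $H_1(\langle a\rangle;V_+)$ and $H_1(\langle b\rangle;V_+)$.

Inner automorphisms act trivially on $H_1(\pi;V_+)$. As $a$ and $b$ are conjugate, the two images coincide. The longitude acts by $-1$ on $H_1(\langle a\rangle;V_+)\cong\mathcal O$, so this image is killed by $2$. Thus $H_1(E;V_+)$ is a quotient of $\mathcal O/2$, and $\Delta(1)$ divides $2$.

Conversely, $H^2(E;V_+)\cong H_1(E,\partial E;V_+)$ maps onto $H_0(\partial E;V_+)=\mathcal O/2$. So $2$ divides $\Delta(1)$.

**The value at $-1$, at primes over $2$.** For $SL_2$-representations the torsion is defined up to even powers of $t$. The symmetry $\kappa$ therefore gives $\Delta(t^{-1})=t^{2k}\Delta(t)$. After multiplying by a power of $t$, we have $\Delta=c_0+\sum_{i>0}c_i(t^i+t^{-i})$ with $c_i\in\mathcal O$. Hence $\Delta(-1)\equiv\Delta(1)\pmod4$. So $\Delta(-1)/2$ is an algebraic integer prime to $2$, and in particular is nonzero.

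**The value at $-1$, at odd primes.** Let $R$ be the localization of $\mathcal O$ at a prime $\mathfrak p\nmid2$, and put $V=V_-\otimes R$. The module $\mathcal H=H_1(E;V)$ has length $v_{\mathfrak p}(\Delta(-1))$.

Since $\det(-\rho(a)-1)=4$ is a unit of $R$, we have $H_*(\partial E;V)=0$. Poincaré duality and universal coefficients give
$$\mathcal H\cong H^2(E;V)\cong\operatorname{Ext}^1_R(H_1(E;V^*),R).$$
The pair $(\kappa,J)$ is an involution of the local system $V$, and $\kappa$ preserves orientation. So these isomorphisms are equivariant, where $V^*$ carries the dual involution.

The determinant form gives an isomorphism $V\cong V^*$. It anticommutes with the involutions, because $\det J=-1$. Hence the eigenspace decomposition $\mathcal H=\mathcal H^+\oplus\mathcal H^-$ satisfies
$$\mathcal H^+\cong\operatorname{Ext}^1_R(\mathcal H^-,R).$$
The two summands have equal length, so $v_{\mathfrak p}(\Delta(-1))$ is even.

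Therefore $\Delta(-1)\mathcal O=2\mathfrak a^2$ with $\mathfrak a$ prime to $2$. Taking norms gives the statements about $D(\pm1)$. ∎
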